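# HOW MUCH CAN SMOOTHING IMPROVE THE EMPIRICAL COPULA? SHARP SECOND-ORDER BOUNDS WITH AND WITHOUT SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

Kernel estimators of a copula have the same limit law as the empirical copula. Their advantage is therefore of second order, and it has been explained by a trade-off between bias and variance that requires a smooth copula. We show that no smoothness is needed. The use of ranks misplaces all detail finer than $n^{-1/2}$, and a suitable kernel removes the noise on that scale at no cost. For every copula, in every dimension, we determine the largest reduction of the mean integrated squared error that any estimator can guarantee locally. It is of order $n^{-3/2}$, with an explicit constant that vanishes only under mutual complete dependence. For twice differentiable copulas with the corner singularities considered by Omelka, Gijbels and Veraverbeke [*Ann. Statist.* **37** (2009) 3023–3058], we find the exact bound of order $n^{-4/3}$. In both settings it is optimal to shrink the bandwidth by the factor $\sqrt{u(1-u)}$.

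**1. Introduction.** Let $X_1,\dots,X_n$ be a sample from a $d$-variate distribution $H$, $d\ge2$, with continuous margins and copula $C$. Write $\hat U_{ij}=R_{ij}/(n+1)$, where $R_{ij}$ is the rank of $X_i$ in coordinate $j$. The empirical copula, due in an equivalent form to Deheuvels (1979), is

$$C_n(u)=\frac1n\sum_{i=1}^n \mathbb I\{\hat U_i\le u\},\qquad u\in[0,1]^d .$$

For its first-order theory, see Fermanian, Radulović and Wegkamp (2004), Segers (2012) and Bücher, Segers and Volgushev (2014).

Many smoothed versions of $C_n$ exist. Chen and Huang (2007) computed the bias and variance of a local linear kernel estimator. For a twice differentiable copula and a bandwidth of order $n^{-1/3}$, their formulas give a reduction of order $n^{-4/3}$ in mean squared error. Omelka, Gijbels and Veraverbeke (2009) observed that the second derivatives of the usual families are unbounded at the corners. They shrank the bandwidth near the boundary, proved weak convergence, and left the optimal shrinking factor as an open question. Janssen, Swanepoel and Veraverbeke (2012) found a similar variance reduction for Bernstein smoothing. The empirical beta copula of Segers, Sibuya and Tsukahara (2017) smooths on the scale $n^{-1/2}$. So do the estimators of Kojadinovic and Yi (2021), who also adapt the smoothing to the dependence in the data. Both perform well in simulations.

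Two questions remain. Does smoothing help when $C$ is not known to be smooth? And how much can be gained by any estimator at all? For a smooth univariate distribution function, Golubev and Levit (1996) answered the second question by building on Pinsker (1980). We are not aware of such a bound for copulas.

Our first aim is to answer both questions with no assumption on $C$. Theorem 1 shows that one rank estimator, with no smoothness parameter, gains order $n^{-3/2}$ even at singular copulas. Theorem 2 gives the exact local minimax gain at every copula. The mechanism is specific to ranks, and the optimal kernel is not Pinsker's.

Our second aim is to find the corresponding bound in the setting of Omelka, Gijbels and Veraverbeke (2009). This is Theorem 3.

Section 2 contains the estimators and the results, and Section 3 compares them with existing procedures. The proofs are in the Appendix.

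**2. Kernel estimators and their gain.**

2.1. *The gain over the empirical copula.* Let $\|\cdot\|$ be the norm of $L^2([0,1]^d)$. The gain of an estimator $\hat C$, and the largest gain that can be guaranteed on a set $\mathcal C$ of copulas, are

$$\Gamma_n(\hat C,H)=\mathrm E\|C_n-C\|^2-\mathrm E\|\hat C-C\|^2,\qquad \Gamma_n^*(\mathcal C)=\sup_{\hat C}\ \inf_{H:\,C\in\mathcal C}\Gamma_n(\hat C,H).$$

The supremum is over all estimators, whether or not they are based on ranks. For a rank estimator we write $\Gamma_n(\hat C,C)$.

Every copula is Lipschitz, and $0\le\partial_jC\le1$ almost everywhere. Hence the Sobolev distance $\|\nabla C-\nabla C_0\|$ [see Darsow and Olsen (1995)] is defined for all copulas, and it makes them a complete metric space. Let $\mathcal N_r(C_0)$ be the open ball of radius $r$ around $C_0$. Put $b(t)=\sqrt{t(1-t)}$ and

$$A_\chi(C)=\sum_{j=1}^d\int \chi(u)\,b(u_j)\,\partial_jC(u)\{1-\partial_jC(u)\}\,du,\qquad A=A_1. \tag{1}$$

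The functional $A$ is continuous in the Sobolev distance. Since $\partial_jC$ is a conditional distribution function, $A(C)=0$ only if each coordinate determines all the others.

2.2. *An estimator that needs no smoothness.* We begin with the heuristic behind the construction. Let $\Sigma(u)$ be the covariance matrix of $(\mathbb I\{U_j\le u_j\})_{j\le d}$ for $U\sim C$. Near $u$, the empirical copula is, up to a constant, a noisy copy of $C(\cdot+\xi)$. The shift $\xi$ comes from the estimated margins and is approximately $N(0,\Sigma(u)/n)$.

A component of $C$ with frequency $\omega$ is thus multiplied by $e^{i\omega\cdot\xi}$, which has mean

$$\rho(z)=e^{-z^2/2},\qquad z^2=\omega^{\mathsf T}\Sigma(u)\omega/n .$$

If we damp this component by a factor $m$, its relative mean squared error changes from $2-2\rho$ to $1-2m\rho+m^2$. This is a decrease of $(1-m)(1+m-2\rho)$. So every $m\in[2\rho-1,1]$ is harmless, however rough $C$ is. The noise is reduced most by

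$$m_*(z)=(2e^{-z^2/2}-1)_+ . \tag{2}$$

Accordingly, let $k$ be a radial, compactly supported $C^\infty$ function on $\mathbb R^d$ with integral one and Fourier transform $m(|\omega|)$. We require that, for some $c>0$ and all $z$,

$$1-m(z)\ge c\min(1,z^2),\qquad 1+m(z)-2\rho(z)\ge c\min(1,z^2). \tag{3}$$

Define

$$\kappa(m)=\frac1\pi\int_0^\infty\frac{1-m(z)^2}{z^2}\,dz,\qquad \kappa_*=\kappa(m_*)=\frac4\pi\int_0^{\sqrt{2\log2}}(2e^{-z^2}-e^{-z^2/2})\,dz\approx0.826 .$$

There are kernels satisfying (3) with $\kappa(m)$ arbitrarily close to $\kappa_*$. Round off the corner of $m_*$ from above, mix in a small multiple of $\rho$, and truncate and renormalize the resulting Schwartz kernel. The last operation changes $m$ by an arbitrarily small multiple of $\min(1,z^2)$.

Let $\Omega$ be the open cube minus the finitely many hyperplanes spanned by its vertices. For $d=2$, we remove the two diagonals. Take $\chi=\psi^2$, where $\psi\in C_c^\infty(\Omega)$ and $0\le\psi\le1$. Let $\hat\Sigma(u)$ be the empirical covariance matrix of the vectors $(\mathbb I\{\hat U_{ij}\le u_j\})_{j\le d}$. Regarding copulas and $C_n$ as distribution functions on $\mathbb R^d$, we define

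$$\hat C_n(u)=\{1-\chi(u)\}C_n(u)+\chi(u)\int C_n\big(u+n^{-1/2}\hat\Sigma(u)^{1/2}x\big)k(x)\,dx. \tag{4}$$

2.3. *An estimator for smooth copulas.* Omelka, Gijbels and Veraverbeke (2009, Appendix D) verify the condition

$$\sup_u\ u_j(1-u_j)\,|\partial_j^2C(u)|<\infty,\qquad j=1,\dots,d, \tag{5}$$

for the bivariate Clayton, Gumbel, normal and Student copulas. The corresponding quadratic measure of smoothness is

$$J(f)=\sum_{j=1}^d\int\{u_j(1-u_j)\,\partial_j^2f(u)\}^2du ,$$

with weak derivatives on the open cube. In this setting we use a bandwidth $h$ of order $n^{-1/3}$, an even kernel $k$ specified in Appendix C, and

$$\hat C_n^{(\mathrm S)}(u)=\{1-\chi(u)\}C_n(u)+\chi(u)\int C_n\big(u_1+hb(u_1)x_1,\dots,u_d+hb(u_d)x_d\big)k(x)\,dx. \tag{6}$$

2.4. *Main results.*

THEOREM 1. *Let $k$ satisfy (3). Let $C_0$ be any copula, and let the copulas $C^{(n)}$ converge to $C_0$ in the Sobolev distance. Then the estimator (4) satisfies*

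$$\liminf_{n\to\infty}n^{3/2}\,\Gamma_n(\hat C_n,C^{(n)})\ge\kappa(m)A_\chi(C_0).$$

*In particular, for each $\varepsilon>0$, a single rank estimator satisfies $\liminf_n n^{3/2}\Gamma_n(\hat C_n,C)\ge\kappa_*A(C)-\varepsilon$ for all copulas $C$.*

The constant cannot be improved.

THEOREM 2. *For every copula $C_0$,*

$$\lim_{r\downarrow0}\liminf_{n\to\infty}n^{3/2}\,\Gamma_n^*(\mathcal N_r(C_0))=\lim_{r\downarrow0}\limsup_{n\to\infty}n^{3/2}\,\Gamma_n^*(\mathcal N_r(C_0))=\kappa_*A(C_0).$$

*Moreover, for any sequence of rank estimators, the copulas $C$ at which $\liminf_n n^{3/2}\Gamma_n>\kappa_*A(C)$ form a meagre set.*

THEOREM 3. *Suppose that $C_0$ satisfies (5), and that $C_0$ and its margins are $C^\infty$ on the open cubes. Let $L>0$ and $\mathcal C_r=\{C\in\mathcal N_r(C_0):J(C-C_0)\le L\}$. Then*

$$\lim_{r\downarrow0}\liminf_{n\to\infty}n^{4/3}\,\Gamma_n^*(\mathcal C_r)=\lim_{r\downarrow0}\limsup_{n\to\infty}n^{4/3}\,\Gamma_n^*(\mathcal C_r)=\Big(\frac{2A(C_0)}{\pi}\Big)^{4/3}(3L)^{-1/3}.$$

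*Estimators (6) with $h=\{2A(C_0)/(3\pi Ln)\}^{1/3}$ come arbitrarily close to this bound.*

REMARK. Theorem 2 needs a topology stronger than the uniform one. Mutually completely dependent copulas are uniformly dense, so the theorem itself shows that the limit over uniform balls is zero.

**3. Comparisons.**

3.1. *Bandwidth and shrinking factor.* In coordinate $j$, both (4) and (6) have a bandwidth asymptotically proportional to $\sqrt{u_j(1-u_j)}$. The bounds in Theorems 2 and 3 hold for all estimators, so no other shrinking factor does better in the local minimax sense. In Theorem 3, the factor reflects condition (5). In Theorem 2, it arises from the ranks alone. It has the same boundary behaviour as the factor $\min(\sqrt u,\sqrt{1-u})$ that Omelka, Gijbels and Veraverbeke (2009) recommended.

A bandwidth of order $n^{-1/3}$ is unsafe without smoothness. At $C(u,v)=\min(u,v)$, a nonnegative product kernel has a bias of order $h$ on a strip of width $h$, and so it loses order $h^3\asymp n^{-1}$. By Theorem 1, the loss of (4) is at most $o(n^{-3/2})$ at every copula.

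3.2. *Size of the gain.* For the bivariate independence copula, $\mathrm E\|C_n-C\|^2\sim1/(36n)$ and $A(C)=\pi/24$. The leading term of the relative gain in Theorem 2 is then $3.89/\sqrt n$. The Gaussian filter $m=\rho$ has $\kappa=1/\sqrt\pi$, which is 68% of $\kappa_*$. These figures are asymptotic. We also note that the bandwidth in Theorem 3 depends on $L$ and $A(C_0)$, whereas (4) involves no unknown quantity.

## APPENDIX A: PROOF OF THEOREM 1

In all appendices, $h=n^{-1/2}$ or $h=h_0n^{-1/3}$, and $v=(h/n)^{1/2}$. The gains are of order $v^2$. The letter $K$ denotes constants independent of $n$. Events of probability $O(n^{-10})$ do not affect the estimates and are discarded. We write

$$a_j=\partial_jC_0,\qquad \sigma_j^2=a_j(1-a_j),\qquad f_{u,y}(x)=\mathbb I\{x\le y\}-\sum_ja_j(u)\,\mathbb I\{x_j\le y_j\}.$$

Let $P_n$ be the empirical measure of a sample from a law $P$ on the cube with marginal densities at most 2. Put $\alpha(y)=(P_n-P)\{x\le y\}$, and let $\alpha_j$ be the margins of $\alpha$. Bernstein's inequality on a grid of mesh $1/n$, together with monotonicity, gives the usual oscillation bound [cf. Stute (1984)]: with probability $1-O(n^{-10})$,

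$$|\alpha(y)-\alpha(y')|\le K\{(|y-y'|\log n/n)^{1/2}+\log n/n\}\quad\text{for all }y,y'. \tag{7}$$

Let $q_j(u_j)$ be the order statistic of rank $\lfloor(n+1)u_j\rfloor\wedge n$ in coordinate $j$, taken as $0$ for rank $0$. Then

$$C_n(u)=P_n\{x\le q(u)\},\qquad |P_n\{x_j\le q_j(u_j)\}-u_j|\le1/n. \tag{8}$$

In this appendix, $P=C=C^{(n)}$ and $\nabla C\to\nabla C_0$ in $L^2$. Put $\Delta=C_n-C$. By (8), $\sup|\Delta|\le(d+1)\sup|\alpha|+d/n$. Kiefer (1961) showed that $\sqrt n\sup|\alpha|$ has sub-Gaussian tails, uniformly in $n$ and $P$. Hence $\sqrt n\sup|\Delta|$ has bounded moments of every order.

Fix a compact neighbourhood $\mathcal U\subset\Omega$ of the support of $\chi$, and put $\|Y\|_*^2=\int_{\mathcal U}\mathrm EY(u)^2du$. A $\{0,1\}^d$-valued vector with singular covariance has its mean on a hyperplane spanned by vertices. By compactness, $\Sigma(u)$ is therefore positive definite uniformly in $u\in\mathcal U$ and $C$. The same holds for $\hat\Sigma(u)$ when $n$ is large. Also, $\Sigma(u)$ is Lipschitz in $u$, uniformly in $C$.

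**A.1. Local behaviour of the empirical copula.** The point $u$ cuts the cube into $2^d$ cells. Let $\mathcal G_u$ be the $\sigma$-field generated by the cell counts. The shift $\xi=-(\alpha_j(u_j))_{j\le d}$ is $\mathcal G_u$-measurable. Put

$$M(u,x)=C_n(u+x)-C(u+\xi+x)-\alpha(u).$$

LEMMA A.1. *Uniformly in $|x|,|x'|\le Kh$, we have $\|\mathrm E\{M(u,x)\mid\mathcal G_u\}\|_*=o(v)$ and*

$$\int_{\mathcal U}\Big|\mathrm E\{M(u,x)-M(u,x')\}^2-\frac1n\sum_j\sigma_j^2(u)|x_j-x_j'|\Big|\,du=o(v^2).$$

PROOF. STEP 1. Put $y=u+\xi+x$. We show that

$$\|M(u,x)-(P_n-P)(f_{u,y}-f_{u,u})\|_*=o(v). \tag{9}$$

By (7) and (8), both $y$ and $q=q(u+x)$ are within $\ell=h\log n$ of $u$, and

$$q_j-y_j=\alpha_j(u_j)-\alpha_j(q_j)+O(1/n)=O(v\log n).$$

Since $nv\ge n^{1/4}$, a second use of (7) lets us replace $q$ by $y$ in $\alpha$ and $\alpha_j$, with error $o(v)$. Thus

$$C_n(u+x)=C(y+e)+\alpha(y)+o(v),\qquad e_j=\alpha_j(u_j)-\alpha_j(y_j).$$

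It remains to show that $\|C(y+e)-C(y)-a(u)\cdot e\|_*=o(v)$. Given $\xi_j$, the number of observations with $j$th coordinate between $u_j$ and $y_j$ is binomial, with mean $n|y_j-u_j|\{1+O(|\xi_j|)\}$. Hence $\mathrm E|e|^4=O(v^4)$.

Let a bar denote averaging over cubes of side $\varepsilon_n=n^{-9/10}$. Then $|\bar C-C|=o(v)$. For $t\in[0,1]$, the map $T(u)=y+te$ acts coordinatewise and tends uniformly to the identity. By (7), $|T_j(s)-T_j(s')|\ge|s-s'|/2$ whenever $|s-s'|\ge\varepsilon_n$. The preimage of a cube of side $\varepsilon_n$ thus has volume at most $(2\varepsilon_n)^d$, and so

$$\int_{\mathcal U}|\bar F(T(u))|\,du\le2^d\int_{[0,1]^d}|F|\qquad\text{for every integrable }F .$$

Apply this to $F=\nabla C-\tilde a$, where $\tilde a$ is continuous and arbitrarily close to $a$ in $L^1$. As the gradients are bounded, we get $\int_{\mathcal U}|\nabla\bar C(T(u))-a(u)|^4du\to0$, uniformly in $t$ and on the event (7). Integration over $t$ and the Cauchy–Schwarz inequality give (9).

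STEP 2. Let $p_c(u)$ and $N_c$ be the probability and the count of cell $c$; cells of probability zero are omitted. Let $\mu_c(u)$ be the probability of the part of $c$ in which some coordinate is within $\ell$ of that of $u$. We claim that

$$\int_{\mathcal U}\sum_c\mu_c^2/p_c\,du=O(\ell^2\log n)=o(h). \tag{10}$$

Indeed, $\mu_c$ is at most a sum of $d$ increments of $p_c$ over steps of length $\ell$. If $p\ge0$ is nondecreasing and 1-Lipschitz, then

$$\frac{\{p(s)-p(s-\ell)\}^2}{p(s)}\le\ell^2+2\ell\log\frac{p(s)+\ell^2}{p(s-\ell)+\ell^2},$$

as is seen by separating the cases $p(s)\le\ell^2$ and $p(s)>\ell^2$. The integral of the logarithm telescopes to $O(\ell\log n)$. The nonincreasing case is symmetric, and (10) follows.

Given $\mathcal G_u$, the observations are independent within the cells. Let $F$ be $f_{u,y}-f_{u,u}$ or $f_{u,y}-f_{u,y'}$, where $y'=u+\xi+x'$. This function is bounded and determined by $\mathcal G_u$. On the $\mathcal G_u$-measurable event $|\xi|\le\ell/2$, whose complement is negligible, we have $P(|F|\mid c)\le K\mu_c/p_c$. The conditional mean and variance of $(P_n-P)F$ are

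$$\sum_c\Big(\frac{N_c}n-p_c\Big)P(F\mid c),\qquad \frac1n\Big[PF^2+\sum_c\Big(\frac{N_c}n-p_c\Big)P(F^2\mid c)-\sum_c\frac{N_c}nP(F\mid c)^2\Big].$$

Now $\mathrm E\sum_c(N_c/n-p_c)^2/p_c\le2^d/n$. By Cauchy–Schwarz and (10), the conditional mean is $o(v)$ in $\|\cdot\|_*$, which proves the first assertion. In the same way, the conditional variance is $PF^2/n+o(v^2)$ in integrated mean.

Take $F=f_{u,y}-f_{u,y'}$. The probability that two coordinates are within $\ell$ of those of $u$ has integral $O(\ell^2)$. Off this event, $F$ equals $\pm(\mathbb I\{U_{-j}\le u_{-j}\}-a_j)$ if $U_j$ lies between $y_j$ and $y_j'$, and it vanishes if there is no such $j$. Up to a negligible term, therefore,

$$PF^2=\sum_j\int_{y_j\wedge y_j'}^{y_j\vee y_j'}\big[\{1-2a_j(u)\}\partial_jC(t,u_{-j})+a_j(u)^2\big]dt .$$

Replacing $\partial_jC(t,u_{-j})$ by $a_j(u)$ costs $o(h)$ in integrated mean. This follows from $\partial_jC\to a_j$, the continuity of translations in $L^1$, and Hoeffding's bound for $\xi_j$. The integrand becomes $\sigma_j^2(u)$, which proves the second assertion. $\square$

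**A.2. The gain of a linear smoother.** Write

$$\delta_xf(y)=f(y+x)-f(y),\qquad S_xf(y)=\tfrac12\delta_x\delta_{-x}f(y)=f(y)-\tfrac12\{f(y+x)+f(y-x)\}.$$

Let $k_u$, $u\in\mathcal U$, be nonrandom even kernels with integral one and support in $|x|\le Kh$. Assume that $h^dk_u(x)$ is bounded and Lipschitz in $u$, uniformly in $x$ and $n$. Put

$$D_uf(y)=\int S_xf(y)k_u(x)\,dx,\qquad \kappa_j(k_u)=\frac12\iint|x_j-x_j'|k_u(x)k_u(x')\,dx\,dx'.$$

Since $|t|=\frac2\pi\int_0^\infty(1-\cos zt)z^{-2}dz$, the number $\kappa_j(k_u)$ is $\kappa$ applied to the Fourier transform of $k_u$ along the $j$th axis. With $\zeta\sim N(0,\Sigma(u)/n)$, define

$$Q_u[f](y)=\mathrm E\Big[-2D_uf(y)\,S_\zeta f(y)+\int\{\delta_\zeta\delta_xf(y)\}^2k_u(x)\,dx-\{D_uf(y+\zeta)\}^2\Big],$$

$$\Lambda=\iint\chi(u)\,\mathrm E\big[\{S_xC(u)\}^2+\{\delta_\zeta\delta_xC(u)\}^2\big]\,|k_u(x)|\,dx\,du .$$

Note that

$$D_uf(y+\zeta)=D_uf(y)-\int\delta_\zeta\delta_xf(y)k_u(x)\,dx. \tag{11}$$

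LEMMA A.2. *The smoother $\tilde C(u)=C_n(u)-\chi(u)D_uC_n(u)$ satisfies*

$$\Gamma_n(\tilde C,C)\ge\int\chi(u)Q_u[C](u)\,du+\frac1n\sum_j\int\chi\,\sigma_j^2\,\kappa_j(k_u)\,du-o(v)(v+\sqrt\Lambda).$$

PROOF. Zhai (2018) proved the following. For independent, identically distributed centred vectors in $\mathbb R^d$ of norm at most $\beta$, the quadratic Wasserstein distance between $n^{-1/2}$ times their sum and the matching Gaussian law is at most $5\sqrt d\,\beta(1+\log n)/\sqrt n$. So, for each $u$, we can couple $\xi$ and $\zeta$ with $\mathrm E|\xi-\zeta|^2=O(n^{-2}\log^2n)=o(v^2)$. As $C$ is Lipschitz, replacing $\xi$ by $\zeta$ in a value of $C$ costs $o(v)$ in $\|\cdot\|_*$.

Put $N(u,x)=M(u,x)-M(u,0)$. By the definition of $M$ and Lemma A.1,

$$\begin{gathered}\mathrm E\Delta(u)=-\mathrm ES_\zeta C(u)+o(v),\qquad \delta_x\Delta(u)=\delta_\xi\delta_xC(u)+N(u,x),\\ D_uC_n(u)=D_uC(u+\xi)-\int N(u,x)k_u(x)\,dx,\end{gathered} \tag{12}$$

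where the $o(v)$ term is in $L^2(\mathcal U)$. Convergence of the gradients gives $\delta_y\delta_xC=o(|y|)$ in $L^2(\mathcal U)$, uniformly for small $y$. The density of $\sqrt n\zeta$ is dominated by a multiple of a fixed Gaussian density. Hence

$$\|\delta_x\Delta\|_*=o(n^{-1/2}). \tag{13}$$

Expand the square, and use $\chi^2\le\chi$ and $-2\Delta\,\delta_x\Delta=(\delta_x\Delta)^2-\delta_x(\Delta^2)$. This gives

$$\Gamma_n\ge\mathrm E\int\chi\Big[2\Delta\,D_uC+\int(\delta_x\Delta)^2k_u\,dx-(D_uC_n)^2\Big]du-\mathrm E\iint\chi(u)k_u(x)\,\delta_x(\Delta^2)(u)\,dx\,du .$$

By the substitution $(u,x)\mapsto(u+x,-x)$, the last double integral equals

$$\frac12\iint\{\chi(u)k_u(x)-\chi(u+x)k_{u+x}(x)\}\,\delta_x(\Delta^2)(u)\,dx\,du .$$

By (13), its expectation is $O(h)\,O(n^{-1/2})\,o(n^{-1/2})=o(v^2)$.

Insert (12) in the remaining terms. After conditioning on $\mathcal G_u$, Lemma A.1 and (11) bound the products of $N$ with functions of $\xi$ by $o(v)(v+\sqrt\Lambda)$. The terms free of $N$ give $Q_u[C](u)$, with an error of the same size. The terms quadratic in $N$ combine to

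$$\frac12\iint\mathrm E\{N(u,x)-N(u,x')\}^2k_u(x)k_u(x')\,dx\,dx',$$

which Lemma A.1 evaluates. $\square$

**A.3. Completion of the proof.** Now $h=n^{-1/2}$. Let $k_u$ be the image of $k$ under $x\mapsto h\Sigma(u)^{1/2}x$, so that $\kappa_j(k_u)=hb(u_j)\kappa(m)$.

STEP 1. We show that the term $Q_u$ works in our favour. With $p(x)=h^{-d}e^{-|x|/h}$, put

$$\lambda[f]=\int(S_xf)^2p(x)\,dx+\iint(\delta_y\delta_xf)^2p(x)p(y)\,dx\,dy.$$

Both $k_u$ and the density of $\zeta$ are bounded by $Kp$, and they are Lipschitz in $u$ with constant $Kp$. By (11),

$$\Lambda\le K\int\chi\,\lambda[C],\qquad |Q_u[f]-Q_{u'}[f]|\le K|u-u'|\,\lambda[f]. \tag{14}$$

Fix $u$ and let $f\in L^2(\mathbb R^d)$, with unitary Fourier transform $\hat f$. Evaluate $m$ and $\rho$ at $z=h(\omega^{\mathsf T}\Sigma(u)\omega)^{1/2}$. In Plancherel's formula, the three terms of $Q_u$ have multipliers $-2(1-m)(1-\rho)$, $4(1-m)(1-\rho)$ and $-(1-m)^2$. The multiplier of $\lambda$ is at most $K\min(1,|h\omega|^4)$. By (3), there is a $c_1>0$, independent of $u$, $C$ and $n$, such that

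$$\int Q_u[f](y)\,dy=\int(1-m)(1+m-2\rho)|\hat f(\omega)|^2d\omega\ge c_1\int\lambda[f](y)\,dy. \tag{15}$$

Write $\chi=\sum_B\psi_B^2$, a finite sum in which the $\psi_B$ are smooth and have supports of diameter at most $\eta$. Choose $u_B$ in the support of $\psi_B$, and put $\Lambda_B=\int\psi_B^2\lambda[C]$. Because $C$ is bounded and Lipschitz,

$$\|\delta_y\delta_x(\psi_BC)-\psi_B\,\delta_y\delta_xC\|_{L^2(\mathbb R^d)}\le K_\eta(|x|+|y|)^2 .$$

Use (14) to replace $Q_u$ by $Q_{u_B}$, the last bound to move $\psi_B$ inside the differences, and then (15) with $f=\psi_BC$. We obtain

$$\int\psi_B^2(u)Q_u[C](u)\,du\ge(c_1/2-K\eta)\Lambda_B-K_\eta(h^2\sqrt{\Lambda_B}+h^4).$$

For a small fixed $\eta$, summation gives $\int\chi Q_u[C]\ge c_2\Lambda-O(h^4)$ with $c_2>0$. Since $h^4=o(v^2)$, Lemma A.2 yields

$$\Gamma_n(\tilde C,C)\ge v^2\{\kappa(m)A_\chi(C_0)-o(1)\}.$$

STEP 2. It remains to replace $\Sigma$ by $\hat\Sigma$. We have $|\hat\Sigma-\Sigma|\le K\sup|\Delta|$, and hence

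$$|\hat C_n(u)-\tilde C(u)|\le K\chi(u)\sup|\Delta|\;h^{-d}\int_{|x|\le Kh}|S_xC_n(u)|\,dx .$$

The ratio $S_xC_n/h$ is bounded, because the margins of $C_n$ are within $1/n$ of uniform. It tends to zero in $\|\cdot\|_*$, by (13) and the convergence of the gradients. Thus $\|\hat C_n-\tilde C\|_*=o(1/n)$. As $\|\tilde C-C\|_*=O(n^{-1/2})$, the two risks differ by $o(n^{-3/2})$.

The last assertion of the theorem follows from $0\le A-A_\chi\le d\int(1-\chi)$ and the choice of kernels in Section 2.2. $\square$

## APPENDIX B: PROOF OF THEOREM 2

For any prior on $H$, the average gain of any estimator is at most that of the posterior mean, which is

$$\mathrm E\|C_n-\mathrm E(C\mid\text{data})\|^2. \tag{16}$$

Estimators may be truncated to $[0,1]$, so we can assume $|\Gamma_n|\le1$. If the prior gives mass $1-O(n^{-10})$ to $\{C\in\mathcal C\}$, then $\Gamma_n^*(\mathcal C)$ is at most (16) plus $O(n^{-10})$. We bound (16) by integration by parts, as in the van Trees inequality [Gill and Levit (1995)].

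**B.1. The prior.** In Sections B.1 and B.2, $C_0$ has a positive $C^\infty$ density $c$ on the closed cube. Constants denoted by $K_0$ depend only on $C_0$. We treat two cases together; the second is used in Appendix C.

*Case I.* $h=n^{-1/2}$, $m=m_*$ and $s=2m/(1-m)$.

*Case II.* $h=h_0n^{-1/3}$, $m(z)=(1-z^2)_+$ and $s=m/(1-m)$.

Use the coordinates $t_j=t(x_j)=\arccos(1-2x_j)\in[0,\pi]$, for which $dx_j=b(x_j)\,dt_j$. Fix a small $\eta>0$ and a large integer $Q$. Put $N=\lfloor\eta/h\rfloor$ and $w=(b^2+1/Q)^{-1/4}$.

For $k\in\{0,\dots,N\}^d$, let $\langle k\rangle=\prod_j(1+k_j)$ and $|k|=1+\max_jk_j$. With $\nu=1/(100d)$, define

$$\tau_k=\eta^{-2}(N/|k|)^{1+\nu}(|k|/\langle k\rangle)^{1-\nu}.$$

Summing first over all coordinates but the largest, we find, for large $n$,

$$\sum_k\frac1{\tau_k\langle k\rangle^2}\le K_0\eta h,\qquad \sum_k\frac{\tau_k|k|^4}{\langle k\rangle^2}\le K_0\eta h^{-3},\qquad \sum_k\tau_k\le Kh^{-1.01}. \tag{17}$$

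For each $j$ and $x_j$, orthonormalize the monomials in $x_{-j}$, starting with the constant, with respect to the conditional density $c(x_j,\cdot)$. Call the nonconstant functions obtained $\theta_{j1},\theta_{j2},\dots$. They are smooth in $x$. Put

$$\beta_{jl}(y)=\int_{x_{-j}\le y_{-j}}(\theta_{jl}c)(y_j,x_{-j})\,dx_{-j},\qquad \tilde\sigma_j^2=\sum_{l\le Q}\beta_{jl}^2 .$$

By Parseval's identity, $\tilde\sigma_j^2\uparrow\sigma_j^2$ as $Q\to\infty$. Let $Z=(Z_k,Z_{jil})$ be independent standard normal variables, and define the finite sum

$$g(x)=\sum_k\sqrt{\frac{\tau_k}n}\,Z_k\prod_j\cos(k_jt_j)+\sum_{j=1}^d\sum_{i>N}\sum_{l\le Q}\sqrt{\frac{2s(hi)}{\pi n}}\,Z_{jil}\,w(x_j)\cos(it_j)\,\theta_{jl}(x). \tag{18}$$

The random law $H$ has density proportional to $ce^g$. Denote its margins by $F_j$ and its copula by $C$.

By (17) and Gaussian tail bounds on a grid, with probability $1-O(n^{-10})$,

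$$\sup|g|+h\max_j\sup|\partial g/\partial t_j|\le\gamma:=(nh)^{-1/2}n^{1/200}. \tag{19}$$

On this event, $F_j'=1+O(\gamma)$. Moreover, $\partial_jC(u)$ is the $H$-probability of $\{x_{-j}\le y_{-j}\}$ given $x_j=y_j$, where $y_i=F_i^{-1}(u_i)$. Hence $\sup|\nabla C-\nabla C_0|=O(\gamma)$, and the prior concentrates on every ball $\mathcal N_r(C_0)$.

Suppose that shifting $Z$ by a vector $z$ adds the function $\phi$ to $g$. The derivative of the log posterior density in direction $z$ is $n(P_n-H)\phi-z\cdot Z$. So, for every $C^1$ function $\Theta$ of $Z$ which, with its gradient, has polynomial growth,

$$\mathrm E\big[\{n(P_n-H)\phi-z\cdot Z\}\Theta+\partial_z\Theta\mid\text{data}\big]=0. \tag{20}$$

The function $\Theta$ may also depend on the data.

**B.2. The posterior mean.**

LEMMA B.1. *Let $\varepsilon>0$. If $\eta$ is small enough and $Q$ is then large enough, the upper limit of $v^{-2}$ times (16) is at most $\kappa_*A(C_0)+\varepsilon$ in Case I, and at most $2A(C_0)/\pi+\varepsilon$ in Case II.*

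PROOF. We use (7) and (8) conditionally on $Z$, with $P=H$. Put

$$\xi_y=(\alpha_j(y_j))_{j\le d},\qquad \Phi_y(e)=\mathrm{Cov}_{C_0}(f_{y,y+e}-f_{y,y},\,g),\qquad W(y)=(P_n-H)f_{y,y}-\Phi_y(\xi_y).$$

The function $\Phi_y(e)$ is linear in $Z$, and it is Lipschitz in $(y,e)$ with constant $K\sup|g|$.

STEP 1. We reduce (16) to $W$. Let $y=q(u)$, and define $e$ by $F_j(y_j+e_j)=u_j$. By (8),

$$F_j(y_j+e_j)-F_j(y_j)=\alpha_j(y_j)+O(1/n),\qquad e=\xi_y+O(\gamma|\xi_y|+1/n).$$

Since $C(u)=H(y+e)$, it follows that

$$C_n(u)-C(u)=(P_n-H)f_{y,y}-\int(f_{y,y+e}-f_{y,y})\,dH+O(1/n).$$

Under $C_0$, the integrand has mean $O(|e|^2)$ and absolute mean $O(|e|)$. Also $dH/dC_0=1+g-\int g\,dC_0+O(\gamma^2)$. The integral is therefore $\Phi_y(e)+O(|e|^2+\gamma^2|e|)$, and

$$C_n(u)-C(u)=W(q(u))+o(v)\quad\text{uniformly in }u .$$

Partition the cube into equal cubes of side about $n^{-9/10}$. By (7) and (19), $W$ oscillates by $o(v)$ on each of them, and the preimage of each under $q$ has at most $1+o(1)$ times its volume. As $q$ is a function of the data, the square root of (16) is at most

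$$\{1+o(1)\}\Big(\int\mathrm E\big[\mathrm E\{W(y)\mid\text{data}\}^2\big]dy\Big)^{1/2}+o(v). \tag{21}$$

From now on, $y$ is not random.

STEP 2. We approximate $f_{y,y}$ by a direction of the prior. For a function $r$ of bounded variation on $[\eta,\infty)$, let

$$R_j^r(t)=\frac2\pi\sum_{i>N}r(hi)\,\frac{\sin(it(y_j))\cos(it)}i .$$

Abel summation gives $|R_j^r(t)|\le K\min\{1,h/|t-t(y_j)|\}$. For $0<y_j<1$, Parseval's identity gives

$$\int_0^\pi R_j^r(t)^2dt=\frac h\pi\int_\eta^\infty\frac{r(z)^2}{z^2}\,dz+o(h).$$

The function $I_j=\mathbb I\{x_j\le y_j\}-R_j^1(t_j)$ is the $N$th partial sum of the cosine series of the indicator. Put

$$V_j=\mathbb I\{x_{-j}\le y_{-j}\}-a_j(y),\qquad \tilde V_j=\frac{w(x_j)}{w(y_j)}\sum_{l\le Q}\beta_{jl}(y)\theta_{jl}(x),$$

$$\phi_y=\prod_jI_j-\sum_ja_j(y)I_j+\sum_jR_j^m(t_j)\tilde V_j .$$

The function $\phi_y$ corresponds to a shift $z_y$ of $Z$ with components

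$$|z_k|\le\frac{K_0\sqrt n}{\langle k\rangle\sqrt{\tau_k}},\qquad z_{jil}=\sqrt{\frac{2n}\pi}\,\frac{\beta_{jl}(y)\sin(it(y_j))}i\,\frac{m(hi)}{w(y_j)\sqrt{s(hi)}}, \tag{22}$$

where $0/0=0$. Furthermore,

$$f_{y,y}-\phi_y=\sum_j\{R_j^{1-m}\tilde V_j+R_j^1(V_j-\tilde V_j)\}+O\Big(\sum_{i\ne j}|R_i^1R_j^1|\Big).$$

Products $|R_iR_j|$ with $i\neq j$ have integral $O(h^2\log^2n)$. Each $R_j^2$ concentrates at $x_j=y_j$, where $\tilde V_j$ is the orthogonal projection of $V_j$ onto $\theta_{j1},\dots,\theta_{jQ}$. Hence, for $y$ in the open cube,

$$\frac1h\int(f_{y,y}-\phi_y)^2dC_0\to\frac1\pi\sum_jb(y_j)\Big\{\tilde\sigma_j^2\int_\eta^\infty\frac{(1-m)^2}{z^2}\,dz+\frac{\sigma_j^2-\tilde\sigma_j^2}\eta\Big\}. \tag{23}$$

The left side is bounded uniformly in $y$.

STEP 3. We treat the term $\Phi_y(\xi_y)$, whose root mean square is $O(\gamma n^{-1/2})$. In Case II, this is $o(v)$. In Case I, it is $O(vn^{1/200})$, so the points within $n^{-1/50}$ of the boundary contribute $o(v)$ to (21) through this term. For the other points in Case I, we claim that

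$$\mathrm E\{\Phi_y(\xi_y)-\mathrm E_\zeta\Phi_y(\zeta)\mid\text{data}\}=o(v) \tag{24}$$

in root mean square, uniformly in $y$. Here $\zeta\sim N(0,\Sigma/n)$, and $\Sigma=\Sigma(y)$ is computed under $C_0$. Since $c$ is bounded below, the smallest eigenvalue of $\Sigma$ is at least $n^{-1/50}/K$.

We use the generator form of Stein's method [Barbour (1990)]. The function

$$G(e)=\int_0^1\mathrm E_\zeta\{\Phi_y(te+\sqrt{1-t^2}\,\zeta)-\Phi_y(\zeta)\}\,\frac{dt}t$$

solves

$$e\cdot\nabla G(e)-n^{-1}\mathrm{tr}\{\Sigma\nabla^2G(e)\}=\Phi_y(e)-\mathrm E_\zeta\Phi_y(\zeta). \tag{25}$$

On the event (19), differentiation gives $|\nabla G|\le K\gamma$, and one Gaussian integration by parts gives $|\nabla^2G|\le K\gamma n^{1/2+1/100}$.

Let $\tilde\xi=((P_n-H)I_j)_{j\le d}$. Then $\mathrm E|\tilde\xi-\xi_y|^2=O(v^2)$, so we may replace $\xi_y$ by $\tilde\xi$ in (24). By (17), the function $I_j$ corresponds to a shift $z^j$ with $|z^j|/n=O(v)$.

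Apply (20) with $\phi=I_j$ and $\Theta=\partial_jG(\tilde\xi)$. We have $\partial_{z^j}\tilde\xi_i=-\mathrm{Cov}_H(I_i,I_j)$. The direct dependence of $G$ on $Z$ adds $O(1)$ to $\partial_{z^j}\Theta$, because differentiation replaces $g$ by the bounded function $I_j$. Summing over $j$, we get

$$\mathrm E\big[\tilde\xi\cdot\nabla G(\tilde\xi)-n^{-1}\mathrm{tr}\{\mathrm{Cov}_H(I)\nabla^2G(\tilde\xi)\}\mid\text{data}\big]=O(\gamma v+1/n)=o(v).$$

Finally, $\mathrm{Cov}_H(I)-\Sigma=O(\gamma+\sqrt h)=O(n^{-1/5})$. Replacing $\mathrm{Cov}_H(I)$ by $\Sigma$ thus costs $O(\gamma n^{-1/2+1/100-1/5})=o(v)$. Now (25) gives (24).

STEP 4. By (20) with $\Theta=1$ and by Step 3, we may replace $W(y)$ in (21) by

$$T(y)=(P_n-H)(f_{y,y}-\phi_y)+\{z_y\cdot Z/n-\iota\,\mathrm E_\zeta\Phi_y(\zeta)\}.$$

Here $\iota=1$ in Case I away from the boundary layer, and $\iota=0$ otherwise. By Jensen's inequality, it suffices to bound $\mathrm ET(y)^2$.

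The first term is centred given $Z$, so the two terms are orthogonal. By (19), the second moment of the first, divided by $v^2$, is asymptotically at most the limit in (23). The term in braces is linear in $Z$, and we compute its coefficients.

Let $\Psi_k(x)=\mathrm{Cov}_{C_0}(f_{y,x},\prod_j\cos(k_jt_j))$. Integration by parts in each coordinate that is not differentiated gives

$$b(x_i)b(x_j)\,|\partial_i\partial_j\Psi_k(x)|\le K_0|k|^2/\langle k\rangle. \tag{26}$$

If $\iota=1$, then $\mathrm E|\zeta_i\zeta_j|\le h^2b(y_i)b(y_j)$, and Taylor's formula yields $|\mathrm E\Psi_k(y+\zeta)-\Psi_k(y)|\le K_0h^2|k|^2/\langle k\rangle$. By (17) and (22), the variables $Z_k$ contribute at most $K_0\eta v^2$ to $\mathrm ET(y)^2$.

Next, $\theta_{jl}$ has conditional mean zero given $x_j$. Two integrations by parts in $t_j$ give

$$\mathrm{Cov}_{C_0}\big(f_{y,x},\,w\cos(it_j)\theta_{jl}\big)=w(x_j)b(x_j)\beta_{jl}(x)\,\frac{\sin(it(x_j))}i+O(i^{-2}).$$

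Only indices with $hi$ in a fixed compact subset of $(0,\infty)$ occur. In Case I, since $t'=1/b$,

$$\mathrm E\sin(it(y_j+\zeta_j))=\rho(hi)\sin(it(y_j))+o(1).$$

The coefficient of $Z_{jil}$ in $T(y)$ is therefore

$$\sqrt{\frac2{\pi n}}\,\frac{\beta_{jl}(y)\sin(it(y_j))}i\Big\{\frac m{w\sqrt s}+\iota(1-\rho)\sqrt s\,wb\Big\}+o(hn^{-1/2}),$$

where $m,s,\rho$ are evaluated at $hi$ and $w,b$ at $y_j$.

In Case I, $m/\sqrt s=(1-\rho)\sqrt s=\{m(1-m)/2\}^{1/2}$. In Case II, $m^2/s=m(1-m)$. So the squares of these coefficients sum to

$$\frac{v^2}\pi\sum_j\varpi(y_j)\,\tilde\sigma_j^2(y)\int_\eta^\infty\frac{m(1-m)}{z^2}\,dz+o(v^2), \tag{27}$$

where $\varpi=(1/w+wb)^2/2$ in Case I and $\varpi=1/w^2$ in Case II.

All contributions are $O(v^2)$ uniformly in $y$, so we may integrate the limits. As $Q\to\infty$, the function $\varpi$ tends boundedly to $2b$ in Case I and to $b$ in Case II. Add (23) and (27), and use

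$$(1-m)^2+2m(1-m)=1-m^2,\qquad (1-m)^2+m(1-m)=1-m .$$

In Case I, the result is at most $\kappa_*A(C_0)+K_0\eta$. In Case II, $\int_0^\infty(1-m)z^{-2}dz=2$, and the result is at most $2A(C_0)/\pi+K_0\eta$. $\square$

**B.3. Completion of the proof.** Copulas with a positive $C^\infty$ density on the closed cube are dense in the Sobolev distance. To see this, start independent reflected Brownian motions on $[0,1]$ from the coordinates of $U\sim C$, and let $C_t$ be the law of their position $U^t$ at time $t$. This is a copula with such a density. If $p_t$ denotes the transition density, then

$$\partial_jC_t(u)=\int_0^1p_t(u_j,x)\,P(U^t_{-j}\le u_{-j}\mid U_j=x)\,dx .$$

Replacing $U^t_{-j}$ by $U_{-j}$ changes this by at most $\sum_i\mathrm E|U_i^t-U_i|$ in $L^1$. Since $p_t$ is an approximate identity, $\partial_jC_t\to\partial_jC$ in $L^1$, and by boundedness in $L^2$.

Now let $C_0$ be arbitrary and $r>0$. Apply Lemma B.1, Case I, at smooth copulas in $\mathcal N_r(C_0)$ that tend to $C_0$. By the continuity of $A$,

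$$\limsup_n n^{3/2}\Gamma_n^*(\mathcal N_r(C_0))\le\kappa_*A(C_0). \tag{28}$$

Theorem 1 holds along every sequence converging to $C_0$. It therefore gives

$$\lim_{r\downarrow0}\liminf_n n^{3/2}\Gamma_n^*(\mathcal N_r(C_0))\ge\kappa(m)A_\chi(C_0),$$

and the right side can be made arbitrarily close to $\kappa_*A(C_0)$.

For a rank estimator, $\Gamma_n$ is continuous in $C$, because the probabilities of the finitely many rank configurations are continuous. The sets

$$\{C:\ n^{3/2}\Gamma_n\ge\kappa_*A(C)+1/i\ \text{ for all }n\ge i\},\qquad i=1,2,\dots,$$

are thus closed. By (28) and the continuity of $A$, they have empty interior. Their union contains the set in the last assertion. $\square$

## APPENDIX C: PROOF OF THEOREM 3

Write $A=A(C_0)$ and $h=h_0n^{-1/3}$. Then $h^4$ and $v^2$ have the same order.

**C.1. The bound is attained.** Let $\varepsilon>0$. We choose an even kernel $k\in C_c^\infty$ with integral one and vanishing second moments, whose Fourier transform $m$ satisfies

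$$\{1-m(\omega)\}^2\le(1+\varepsilon)\sum_j\omega_j^4,\qquad \kappa_j(k)\ge\frac8{3\pi}-\varepsilon. \tag{29}$$

To construct it, approximate $\{1-(\sum_j\omega_j^4)^{1/2}\}_+$ from above by a smooth, even, compactly supported function that is at most one and equals one near the origin. Then truncate the corresponding kernel and correct its moments of order at most two. Note that $\kappa((1-z^2)_+)=8/(3\pi)$.

Let $C=C^{(n)}\to C_0$ in the Sobolev distance, with $J(f)\le L$ for $f=C-C_0$. By Plancherel's formula, applied after a smooth cutoff, all second derivatives of $C$ are locally bounded in $L^2$. Apply Lemma A.2 to the estimator (6). In $\|\cdot\|_*$ we have $S_xC=O(h^2)$, $S_\zeta C=O(1/n)$ and $\delta_\zeta\delta_xC=O(hn^{-1/2})$. Hence $\Lambda=O(v^2)$ and

$$\int\chi Q_u[C]=-\int\chi(D_uC)^2+o(v^2).$$

The vanishing moments give $D_uC_0=o(h^2)$ on $\mathcal U$, so it remains to bound $D_uf$.

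Use the decomposition $\chi=\sum_B\psi_B^2$ of Section A.3. Replacing $D_u$ by $D_{u_B}$ on each piece changes $\int\chi(D_uf)^2$ by $O(\eta h^4)$ in total. Since $f$ and $\nabla f$ tend to zero in $L^2$, we have $\psi_BD_{u_B}f=D_{u_B}(\psi_Bf)+o(h^2)$ in $L^2$. By (29) and Plancherel's formula,

$$\int\{D_{u_B}(\psi_Bf)\}^2\le(1+\varepsilon)h^4\sum_jb(u_{B,j})^4\int\psi_B^2(\partial_j^2f)^2+o(h^4).$$

Sum over $B$ and let $\eta\to0$. This gives

$$\liminf_n n^{4/3}\Gamma_n(\hat C_n^{(\mathrm S)},C)\ge\Big(\frac8{3\pi}-\varepsilon\Big)A_\chi(C_0)\,h_0-(1+\varepsilon)Lh_0^4 .$$

Take $h_0^3=2A/(3\pi L)$. As $\varepsilon\to0$ and $\chi\uparrow1$, the right side tends to $2Ah_0/\pi$, which is the constant in the theorem.

**C.2. The bound cannot be exceeded.**

STEP 1. Suppose first that $C_0$ has a positive $C^\infty$ density on the closed cube. Use the prior of Case II with $h_0^3>2A/(3\pi L)$. By Lemma B.1, it suffices to show that $J(C-C_0)\le L$ with probability $1-O(n^{-10})$ when $\eta$ is small. We can then let $h_0^3$ decrease to $2A/(3\pi L)$.

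Differentiate the conditional probability that defines $\partial_jC$, with $y_i=F_i^{-1}(u_i)$. On the event (19), and because $\gamma^2/h\to0$, we obtain, uniformly in $u$,

$$b(u_j)^2\partial_j^2(C-C_0)(u)=\{1+o(1)\}Y_j(y)+o(1),\qquad Y_j(y)=b(y_j)^2\int V_j\cdot(c\,\partial_jg)(y_j,x_{-j})\,dx_{-j}.$$

Thus $J(C-C_0)^{1/2}\le\{1+o(1)\}\|Y\|+o(1)$, where $Y=(Y_1,\dots,Y_d)$ is linear in $Z$.

As in (26), the coefficient of $Z_k$ in $Y_j$ is at most $K_0(\tau_k/n)^{1/2}|k|^2/\langle k\rangle$ in absolute value. The coefficient of $Z_{jil}$ is

$$-\{2s(hi)/(\pi n)\}^{1/2}\,i\,w(y_j)b(y_j)\beta_{jl}(y)\sin(it(y_j))+O(n^{-1/2}),$$

and that of $Z_{j'il}$, $j'\ne j$, is $O(n^{-1/2})$. Using (17), $w^2b\le1$ and $\int_0^1z^2s(z)\,dz=2/3$, we get

$$\limsup_n\mathrm E\|Y\|^2\le h_0^{-3}\{2A/(3\pi)+K_0\eta\}<L .$$

Further, $\|Y_j\|\le K\|\partial g/\partial t_j\|_{L^2(dt)}$. By the orthogonality of the trigonometric functions in (18), this is at most $Kh^{-1}n^{-1/2}|Z|$. So $\|Y\|$ is a Lipschitz function of $Z$ with constant $O(n^{-1/6})$, and Gaussian concentration gives the claim.

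STEP 2. For general $C_0$, it suffices to find copulas $C'$ as in Step 1 with $J(C'-C_0)\to0$ and $\nabla C'\to\nabla C_0$ in $L^2$. Indeed, $\sqrt J$ is a seminorm and $A$ is continuous.

Let $\pi_0$ be smooth and nonincreasing, equal to one on $[0,\varepsilon]$ and to zero on $[2\varepsilon,1]$, with $|\pi_0'|\le K/\varepsilon$. Put $\pi_1(t)=\pi_0(1-t)$. Draw $U\sim C_0$. Independently for each $j$, replace $U_j$, with probability $\pi_i(U_j)$, by a new variable with density proportional to $\pi_i$, $i=0,1$. The margins remain uniform. In each coordinate, the distribution function is transformed by

$$(TF)(x)=\int_0^x(1-\pi_0-\pi_1)\,dF+\sum_{i=0}^1\frac{\int_0^x\pi_i}{\int_0^1\pi_i}\int_0^1\pi_i\,dF .$$

Integration by parts shows that $T$ is bounded in the supremum norm, uniformly in $\varepsilon$, and that $TF$ involves only $F(1)$ and the values of $F$ on $[\varepsilon,1-\varepsilon]$. The new copula is therefore $C^\infty$ on the closed cube. It equals $C_0$ on $[2\varepsilon,1-2\varepsilon]^d$. Since $|(TF)''|\le|F''|+2(|\pi_0'|+|\pi_1'|)\sup|F'|$, it satisfies (5) uniformly in $\varepsilon$.

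Mix in the independence copula with weight $\varepsilon$ to make the density positive, and call the result $C'$. Both required limits follow by bounded convergence as $\varepsilon\to0$. $\square$

## REFERENCES

BARBOUR, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Related Fields* **84** 297–322.

BÜCHER, A., SEGERS, J. and VOLGUSHEV, S. (2014). When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. *Ann. Statist.* **42** 1598–1634.

CHEN, S. X. and HUANG, T.-M. (2007). Nonparametric estimation of copula functions for dependence modelling. *Canad. J. Statist.* **35** 265–282.

DARSOW, W. F. and OLSEN, E. T. (1995). Norms for copulas. *Internat. J. Math. Math. Sci.* **18** 417–436.

DEHEUVELS, P. (1979). La fonction de dépendance empirique et ses propriétés. *Acad. Roy. Belg. Bull. Cl. Sci.* **65** 274–292.

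FERMANIAN, J.-D., RADULOVIĆ, D. and WEGKAMP, M. (2004). Weak convergence of empirical copula processes. *Bernoulli* **10** 847–860.

GILL, R. D. and LEVIT, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

GOLUBEV, G. K. and LEVIT, B. Y. (1996). On the second order minimax estimation of distribution functions. *Math. Methods Statist.* **5** 1–31.

JANSSEN, P., SWANEPOEL, J. and VERAVERBEKE, N. (2012). Large sample behavior of the Bernstein copula estimator. *J. Statist. Plann. Inference* **142** 1189–1197.

KIEFER, J. (1961). On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.* **11** 649–660.

KOJADINOVIC, I. and YI, B. (2021). A class of smooth, possibly data-adaptive nonparametric copula estimators containing the empirical beta copula. arXiv:2106.10726.

OMELKA, M., GIJBELS, I. and VERAVERBEKE, N. (2009). Improved kernel estimation of copulas: Weak convergence and goodness-of-fit testing. *Ann. Statist.* **37** 3023–3058.

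PINSKER, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* **16** 120–133.

SEGERS, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. *Bernoulli* **18** 764–782.

SEGERS, J., SIBUYA, M. and TSUKAHARA, H. (2017). The empirical beta copula. *J. Multivariate Anal.* **155** 35–51.

STUTE, W. (1984). The oscillation behavior of empirical processes: The multivariate case. *Ann. Probab.* **12** 361–379.

ZHAI, A. (2018). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. *Probab. Theory Related Fields* **170** 821–845.
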